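# The ends of a $\mathbb Z^n$-tree as a Poisson boundary: a short proof without entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malyutin, Nagnibeda and Serbin proved that a random walk on a non-abelian group acting freely and minimally on a $\mathbb Z^n$-tree converges to an end, and that the ends form the Poisson boundary when the walk has finite first moment. We give a short proof of their theorem. It uses no entropy, no strip or ray criterion, and no structure theory of $\mathbb Z^n$-free groups. The main step recovers the limit of a bounded harmonic function along a sample path as a Cesàro average along the limiting ray. The argument also removes finite generation and weakens the moment condition.

## 1. Introduction

### The theorem

Let $(\Gamma,d)$ be a $\mathbb Z^n$-tree, where $\mathbb Z^n$ is ordered lexicographically with the last coordinate dominant. Let a countable non-abelian group $G$ act on $\Gamma$ by isometries, freely, without inversions, and minimally (there is no proper invariant subtree). Fix $p\in\Gamma$. By minimality $\Gamma=\bigcup_g[p,gp]$, so $\Gamma$ is countable.

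Let $\rho(x,y)\in\mathbb Z_{\ge0}$ be the last coordinate of $d(x,y)$. This is a $G$-invariant pseudometric. After discarding final coordinates of $d$ that vanish identically, we may and do assume that $\rho\not\equiv0$.

Let $\operatorname{Ends}(\Gamma)$ be the set of open ends. They correspond to the rays from $p$, that is, to the maximal linear subtrees starting at $p$ that have no last point. For $z\in\Gamma\cup\operatorname{Ends}(\Gamma)$, write $[p,z]\subset\Gamma$ for the segment or ray from $p$ to $z$. Give $\Gamma\cup\operatorname{Ends}(\Gamma)$ the topology of pointwise convergence of the indicator functions of the sets $[p,z]$.

This is the topology used in [MNS]. There, edges of length $(1,0,\dots,0)$ receive summable positive weights, and the distance from $z$ to $z'$ is the total weight of the edges between them. Each $x\ne p$ is the endpoint farther from $p$ of exactly one edge, and that edge lies between $z$ and $z'$ precisely when $x$ belongs to just one of $[p,z]$ and $[p,z']$.

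Let $\mu$ be a *non-degenerate* probability measure on $G$, meaning that its support generates $G$ as a semigroup. The random walk is $w_k=g_1\cdots g_k$, where the $g_i$ are independent with law $\mu$. A Borel probability measure $\nu$ on a $G$-space is *stationary* if $\nu=\sum_g\mu(g)\,g\nu$. A *$\mu$-boundary* is an equivariant quotient of the Poisson boundary.

**Theorem.** *Under these assumptions:*

1. *There is a unique stationary measure $\nu_\mu$ on $\operatorname{Ends}(\Gamma)$. It has no atoms, and $(\operatorname{Ends}(\Gamma),\nu_\mu)$ is a $\mu$-boundary.*
2. *Almost surely, all the sequences $w_kv$, $v\in\Gamma$, converge to the same end $\omega$. The law of $\omega$ is $\nu_\mu$.*
3. *The space $(\operatorname{Ends}(\Gamma),\nu_\mu)$ is the Poisson boundary of $(G,\mu)$ whenever*
$$\sum_g\mu(g)\,\rho(p,gp)<\infty. \tag{M}$$
*In particular, this holds if $G$ is finitely generated and $\mu$ has finite first moment for a word metric.*

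The last sentence follows from $\rho(p,gp)\le |g|_S\max_{a\in S}\rho(p,ap)$ for a finite generating set $S$. With that stronger hypothesis in (3), the statement is the main theorem of Malyutin, Nagnibeda and Serbin [MNS, Theorem 1].

### Previous proofs

The proof in [MNS] compactifies $\Gamma$ by its ends and cuts and establishes mean proximality, following Furstenberg [F] and Cartwright–Soardi [CS]. It then applies Kaimanovich's strip criterion [K]. The strips are estimated by induction on $n$, using two structural results: stabilizers of maximal $\mathbb Z^m$-subtrees are finitely generated, and finitely generated subgroups are undistorted. As noted in [MNS], relative hyperbolicity and Karlsson's theorem on Floyd boundaries [Ka] give another model of the Poisson boundary. Gautero and Mathéus [GM] treat related actions on $\mathbb R$-trees.

More general theorems are now available. Maher and Tiozzo [MT1, MT2] proved convergence for non-elementary actions on separable hyperbolic spaces. They identified the Poisson boundary when there is a loxodromic WPD element and $\mu$ has finite entropy and finite logarithmic moment. Chawla, Forghani, Frisch and Tiozzo [CFFT] removed the moment condition, using pivotal times. These theorems can be applied to the present problem after a geometric reduction such as the one in Section 2.

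All these identifications rest on Kaimanovich's conditional entropy criterion. Proofs without entropy are known for special measures, such as finitely supported measures on free groups [D]; see the discussion in [CF]. Chawla and Frisch [CF] show that some hypothesis in (3) is necessary, even for the free group of rank two.

### What is new

The main new ingredient is the proof of (3) in Section 4, which replaces both the entropy theory and the strip estimate by a direct averaging argument. For a free group acting on its Cayley tree, it shows that
$$\lim_{k\to\infty} f(w_k)=\lim_{N\to\infty}\frac1N\sum_{j<N}f(x_j)\qquad\text{in probability},$$
where $f$ is any bounded harmonic function and $x_0,x_1,\dots$ are the prefixes of the limiting infinite word. The right side depends only on the limiting end, which is what maximality requires.

Condition (M) needs no finite generation and allows infinite entropy. To my knowledge, (3) is new in this generality. It neither contains nor is contained in the finite-entropy theorem of [CFFT].

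Besides the elementary facts on $\Lambda$-trees listed in Section 2, we use only textbook tools: martingale convergence, the recurrence–transience dichotomy, Birkhoff's ergodic theorem, and the description of the Poisson boundary by bounded harmonic functions.

Several ideas are borrowed. The martingale of a stationary measure comes from [F], and the maximal-atom argument is standard. The two-sided path is used as in [K]. Step 2 of Section 4 is a classical observation; compare [GR]. The labels in Lemma 2 play a role similar to the bounded geometry elements of [MT1], and a similar condition on stabilizers of rays appears in [KOSS].

## 2. Passing to a simplicial tree

We use the following basic facts; see [AB] or [C, Chapters 2 and 3].

**(A)** Any three points of $\Gamma$ have a median, the unique point common to the three segments joining them. The quotient $T=\Gamma/\{\rho=0\}$, with metric $\rho$, is the vertex set of a simplicial tree. The projection $\pi:\Gamma\to T$ maps $[x,y]$ onto $[\pi x,\pi y]$. Hence it preserves medians, and preimages of subtrees are subtrees.

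**(B)** Every $g\ne1$ in $G$ has an axis $A_g$. This is a linear subtree on which $g$ acts by a nonzero translation, and it meets every $\langle g\rangle$-invariant subtree. Commuting nontrivial elements have the same axis. In particular, $A_{g^m}=A_g$ for $m\neq0$.

The tree $T$ is countable and has at least one edge. By (A), the action of $G$ on $T$ is minimal.

Put $o=\pi p$ and $\overline T=T\cup\partial T$, where $\partial T$ is the set of ends. As before, identify $z\in\overline T$ with the segment or ray $[o,z]\subset T$. These are exactly the subsets of the rooted tree $T$ that contain $o$, are closed under taking parents, and contain no two siblings. Thus $\overline T$ is a closed subset of $\{0,1\}^T$, and so is compact and metrizable.

Each edge divides $\overline T$ into two *half-trees*. The half-trees are clopen and generate the topology, so $G$ acts by homeomorphisms.

For $z\in\operatorname{Ends}(\Gamma)$, define $\pi z\in\overline T$ by $\pi[p,z]=[o,\pi z]$. This extension of $\pi$ is equivariant, since $\pi z$ depends only on a terminal piece of the ray. It is Borel, since $t\in[o,\pi z]$ exactly when $[p,z]$ meets the countable fibre over the vertex $t$.

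**Lemma 1.** *Each $\eta\in\partial T$ has a unique preimage $\iota\eta\in\operatorname{Ends}(\Gamma)$. If $z_i\in\Gamma\cup\operatorname{Ends}(\Gamma)$ and $\pi z_i\to\eta$, then $z_i\to\iota\eta$. In particular, $\iota$ is injective, equivariant and continuous.*

*Proof.* Write $[o,\eta]=(x_0,x_1,\dots)$. Suppose that $[p,z]$ and $[p,z']$ contain points $y$ and $y'$ over $x_{j+1}$. The median of $p,y,y'$ also lies over $x_{j+1}$. Therefore
$$R_j=\{x\in[p,z]:\rho(p,x)\le j\}$$
is the same for all $z$ with $x_{j+1}\in[o,\pi z]$.

The increasing union of the $R_j$ is a linear subtree from $p$ on which $\rho(p,\cdot)$ is unbounded. It lies in no segment, so it is maximal and has no last point. It defines an open end $\iota\eta$ over $\eta$.

If $\pi z_i\to\eta$, then for each $j$ the sets $[p,z_i]$ and $[p,\iota\eta]$ eventually agree on $\{\rho(p,\cdot)\le j\}$. Hence $z_i\to\iota\eta$. Applying this to constant sequences gives uniqueness. ∎

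The next lemma contains all the group theory we need.

**Lemma 2.**

*(a) A subgroup $K\le G$ that fixes an end of $T$, or two adjacent vertices of $T$, is abelian.*

*(b) $G$ has no finite orbit in $\overline T$.*

*(c) There are a countable invariant set $Z\subset\partial T$ and a Borel "labelling" $s:T\times(\partial T\setminus Z)\to G$ such that $s(gx,g\eta)=g\,s(x,\eta)$ for all $g\in G$.*

*Proof.* (a) In both cases, $K$ permutes a family of directed linear subtrees of $\Gamma$, any two of which share a terminal piece. If $K$ fixes $\eta$, take the rays to $\iota\eta$. If $K$ fixes adjacent vertices with fibres $U,V\subset\Gamma$, take the sets $[x,y]\cap U$ with $x\in U$ and $y\in V$, directed towards $y$. Such a set does not depend on $y$, because the median of $x,y,y'$ lies in $V$ for $y'\in V$. Any two share a terminal piece, because the median of $x,x',y$ lies in $U$ for $x'\in U$.

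Fix a member $R$ of the family. Each $g\in K$ maps a terminal piece of $R$ onto a terminal piece of $R$, preserving distance and direction, and hence translates it by some $t(g)\in\mathbb Z^n$. The map $t:K\to\mathbb Z^n$ is a homomorphism. It is injective because the action on $\Gamma$ is free.

(b) If a vertex has finite orbit, then $T$ is finite by minimality. So any finite orbit in $\overline T$ gives a finite-index subgroup fixing two adjacent vertices or an end. By (a), any two nontrivial elements of $G$ then have commuting nontrivial powers. By (B), they have the same axis. Thus $G$ acts freely by translations on one linear subtree and is abelian, a contradiction.

(c) For $g\neq1$, the linear subtree $\pi(A_g)$ has at most two ends in $\partial T$. Let $Z$ be the set of all these ends. We claim that every ray $(x_0,x_1,\dots)$ to an end $\eta\notin Z$ has an initial segment with trivial pointwise stabilizer.

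Otherwise, choose for each $j\ge1$ an element $h_j\ne1$ fixing $x_0,\dots,x_j$. By (a) these elements commute, so they have a common axis $A$. The fibre over $x_j$ is an $\langle h_j\rangle$-invariant subtree, so $A$ meets it. Thus $\eta$ is an end of $\pi(A)$, a contradiction.

The group $G$ acts freely on the set of directed segments with trivial pointwise stabilizer. Choose a representative of each orbit. Given $(x,\eta)$, take the shortest initial segment of the ray from $x$ to $\eta$ that has trivial pointwise stabilizer. Write it uniquely as $g\sigma$ with $\sigma$ a representative, and set $s(x,\eta)=g$. This map is Borel and equivariant. ∎

## 3. Convergence and uniqueness

**Proposition 3.** *There is a unique stationary measure $\nu$ on $\overline T$. It has no atoms and is carried by $\partial T$. There is a random end $\xi$ with law $\nu$ such that, almost surely, $w_kx\to\xi$ for every $x\in T$ and $w_k\nu\to\delta_\xi$ weakly.*

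*Proof.* By compactness a stationary measure exists: take a limit point of the Cesàro averages of $\mu^{*k}*\delta_o$. Let $\nu$ be any stationary measure. If it had atoms, those of maximal mass would form a finite set, which is invariant by stationarity and non-degeneracy. This contradicts Lemma 2(b). So $\nu$ has no atoms, and $\nu(\partial T)=1$ because $T$ is countable.

For each vertex $x$ and each $\varepsilon>0$,
$$|\nu(H)-\mathbf 1_H(x)|<\varepsilon\quad\text{for all but finitely many half-trees }H. \tag{1}$$
Indeed, the left side is the mass of whichever of $H$ and its complement does not contain $x$. The edges whose side away from $x$ has mass at least $\varepsilon$ form a locally finite tree rooted at $x$. If this tree were infinite, it would contain a ray by König's lemma, and the end of that ray would be an atom.

Fix a half-tree $H$. Then $H_k=w_k^{-1}H=g_k^{-1}H_{k-1}$ is an irreducible Markov chain on the orbit of $H$. This orbit is infinite by Lemma 2(b). By stationarity, $\nu(H_k)$ is a bounded martingale, so it converges almost surely.

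We claim that the chain is transient. Otherwise it visits every state infinitely often, and convergence of the martingale forces $\nu(gH)$ to be independent of $g$. By (1), this constant is $0$ or $1$. Passing to complements, we may suppose that it is $1$. Then $\bigcap_g gH$ has full measure, so it contains two distinct ends and the line joining them. Its vertices form a proper invariant subtree of $T$, contradicting minimality.

Transience and (1) give, almost surely,
$$\nu(H_k)-\mathbf 1_H(w_kx)=\nu(H_k)-\mathbf 1_{H_k}(x)\longrightarrow0.$$
This holds simultaneously for the countably many pairs $(H,x)$. So each sequence $\mathbf 1_H(w_kx)$ converges, to a limit independent of $x$. Since $\overline T$ is compact and half-trees separate points, all the sequences $w_kx$ converge to one point $\xi\in\overline T$.

Moreover, $w_k\nu(H)=\nu(H_k)\to\mathbf 1_H(\xi)$ for every $H$, so $w_k\nu\to\delta_\xi$. Taking expectations gives $\mathbb P(\xi\in H)=\nu(H)$. The half-trees not containing $o$ are pairwise nested or disjoint and generate the Borel sets, so $\xi$ has law $\nu$. Finally, $\xi=\lim w_ko$ does not depend on the choice of $\nu$, which proves uniqueness. ∎

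**Proof of parts 1 and 2 of the Theorem.** Put $\omega=\iota\xi$ and $\nu_\mu=\iota_*\nu$. By Lemma 1 and Proposition 3, $\nu_\mu$ is stationary, has no atoms, and is the law of $\omega$. By the same two results, almost surely $w_kv\to\omega$ for all $v\in\Gamma$, and $w_k\nu_\mu\to\delta_\omega$.

The map sending a path to $\lim w_kp$ is equivariant and unchanged by the time shift. It therefore factors through the Poisson boundary, so $(\operatorname{Ends}(\Gamma),\nu_\mu)$ is a $\mu$-boundary.

If $\lambda$ is any stationary measure on $\operatorname{Ends}(\Gamma)$, then $\pi_*\lambda=\nu$. So $\lambda$-almost every $z$ lies over $\partial T$ and satisfies $z=\iota\pi z$. Hence $\lambda=\iota_*\nu=\nu_\mu$. ∎

## 4. Maximality by averaging along the ray

A function $f:G\to\mathbb R$ is *harmonic* if $f(g)=\sum_h\mu(h)f(gh)$ for all $g$. If $f$ is also bounded, the martingale $f(w_k)$ converges almost surely and in $L^1$. The Poisson formula [KV, K] says that these limits are exactly the bounded measurable functions on the Poisson boundary, viewed as functions of the path. We must show that each of them is a function of $\xi$.

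Write $[o,\xi]=(x_0,x_1,\dots)$. Since $\nu$ has no atoms, $\xi\notin Z$ almost surely, so the labels $s(y,\xi)$ are defined for all $y\in T$.

**Proposition 4.** *Assume (M). Let $f$ be a bounded harmonic function and let $F=\lim_k f(w_k)$. Then*
$$\frac1N\sum_{j=0}^{N-1}\bigl|f(s(x_j,\xi))-F\bigr|\longrightarrow0\qquad\text{in probability}.$$

*Proof.* We may assume $|f|\le1$. Extend the increments to an i.i.d. sequence $(g_k)_{k\in\mathbb Z}$, and define $w_k$ for all $k\in\mathbb Z$ by $w_0=1$ and $w_k=w_{k-1}g_k$.

The sequence $(w_{-k})_{k\ge0}$ is a random walk with the non-degenerate step law $g\mapsto\mu(g^{-1})$, independent of $(w_k)_{k\ge0}$. By Proposition 3, $w_{-k}o$ converges to an end $\xi^-$. Almost surely $\xi^-\ne\xi$, since these ends are independent and $\nu$ has no atoms. Let $L$ be the line joining them, and put
$$I_k=[w_ko,w_{k+1}o]\subset T .$$
The shift $\theta$ of the increments is measure preserving and ergodic, and
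$$\xi\circ\theta^k=w_k^{-1}\xi,\qquad L\circ\theta^k=w_k^{-1}L,\qquad I_j\circ\theta^k=w_k^{-1}I_{j+k}. \tag{2}$$

**Step 1: the path covers the ray at a linear rate.** We show that there is a constant $C\in\mathbb N$ such that, almost surely,
$$\{x_0,\dots,x_{N-1}\}\subset I_0\cup\dots\cup I_{CN-1}\quad\text{for all large }N. \tag{3}$$

Consecutive segments $I_k$ share an endpoint, so convergence gives
$$[o,\xi^-]\subset\bigcup_{k<0}I_k,\qquad [o,\xi]\subset\bigcup_{k\ge0}I_k. \tag{4}$$
Call a time $k\in\mathbb Z$ *fresh* if $I_k$ contains a vertex of $L$ that lies in no $I_j$ with $j<k$.

Fresh times exist almost surely. Indeed, $L\subset[o,\xi^-]\cup[o,\xi]$, so each $y\in L$ lies in some $I_k$. There is a first such $k$, because for all sufficiently negative $k$ both endpoints of $I_k$ lie in a fixed half-tree that contains $\xi^-$ but not $y$.

By (2), the events "$k$ is fresh" are shifts of one another. Their common probability $c$ is therefore positive. By the ergodic theorem, the number of fresh times in $[0,m)$ is almost surely $(c+o(1))m$.

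Distinct fresh times supply distinct vertices of $L$. For times $k\ge0$, these vertices lie outside $[o,\xi^-]$ by (4), and hence on $[o,\xi]$. The subtree $I_0\cup\dots\cup I_{m-1}$ contains $o$, so it meets $[o,\xi]$ in an initial segment. We have shown that this segment has at least $(c+o(1))m$ vertices. Thus (3) holds for any integer $C>1/c$.

**Step 2: a fixed displacement does not change the limit.** Given $a\in G$, choose $m$ with $\mu^{*m}(a)>0$. Since $w_k^{-1}w_{k+m}$ is independent of $w_k$,
$$\mu^{*m}(a)\,\mathbb E|f(w_ka)-f(w_k)|\le\mathbb E|f(w_{k+m})-f(w_k)|\longrightarrow0\qquad(k\to+\infty).$$
Hence $f(w_ka)\to F$ in $L^1$.

**Step 3: the error on one segment tends to zero.** Let $M_k(a)$ be the number of vertices $y\in I_k$ with $s(y,\xi)=w_ka$, and put
$$D_k=\sum_{y\in I_k}\bigl|f(s(y,\xi))-F\bigr|=\sum_{a\in G}M_k(a)\,|f(w_ka)-F|.$$
By (2) and the equivariance of $s$, we have $M_k(a)=M_0(a)\circ\theta^k$. By (M),
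$$\sum_a\mathbb E M_0(a)=\mathbb E|I_0|=1+\mathbb E\rho(o,g_1o)<\infty.$$
For fixed $a$, the variables $M_k(a)$ are identically distributed and integrable, while $|f(w_ka)-F|$ is at most $2$ and tends to $0$ in $L^1$. So the expectation of their product tends to $0$, and it is at most $2\,\mathbb EM_0(a)$. Dominated convergence in the sum over $a$ gives $\mathbb ED_k\to0$.

**Conclusion.** By (3), almost surely for all large $N$,
$$\frac1N\sum_{j=0}^{N-1}\bigl|f(s(x_j,\xi))-F\bigr|\le\frac1N\sum_{k=0}^{CN-1}D_k .$$
The right side tends to $0$ in $L^1$ by Step 3. So the left side tends to $0$ in probability. ∎

**Proof of part 3 of the Theorem.** The averages $\frac1N\sum_{j<N}f(s(x_j,\xi))$ are Borel functions of $\xi=\pi\omega$. By Proposition 4, a subsequence of them converges almost surely to $F$. Thus every bounded measurable function on the Poisson boundary is almost surely a function of $\omega$. The equivariant quotient map from the Poisson boundary to $(\operatorname{Ends}(\Gamma),\nu_\mu)$ is therefore an isomorphism modulo null sets. ∎
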